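# Battery Market Power in Electricity Networks: Mitigation without Knowing Opportunity Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A battery that holds back energy may be manipulating prices, or it may be saving charge for a price spike. On a single bus with linear supply, the loss from manipulation is known to be small and to vanish with competition. We show that this fails on networks. With two buses and linear supply curves, the Price of Anarchy is unbounded for any number of competing batteries, even where a monopolist would be efficient.

We then give two remedies that work on every network, with any convex generation costs and any demand distribution. They keep nodal pricing, pay no subsidy, and require no estimate of opportunity costs. Under the first, each owner sells a virtual copy of a fraction $\phi$ of its storage, which the buyer dispatches under seal. The worst-case Price of Anarchy is exactly $1/\phi$, so full cover makes every equilibrium efficient. With one owner, it is exactly the root $\rho$ of $(\rho-1)e^{\rho}=(1-\phi)/\phi$. The second remedy is an audit for markets in which nobody need know the demand distribution. It ever flags a price-taking owner with probability at most $\delta$, and it drives the Price of Anarchy to one whatever the owners do. With one owner and $\eta$-exp-concave savings, the lifetime loss against $m$ benchmark policies is at most $\eta^{-1}\ln(m/\delta)$ plus one day's loss, and no rule has a better leading constant. With several owners, the need to identify the culprit raises the optimal $N$-day loss to order $\sqrt N$, up to a logarithmic factor.

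## 1. Introduction

Regulators restrain a gas plant by comparing its bids with its fuel cost. A battery offers no such reference. Its cost of discharging now is the revenue it gives up later, and that depends on a forecast the regulator does not have.

Anunrojwong, Balseiro, Besbes, and Xu (2024) measured what is at stake. Their Price of Anarchy (PoA) divides the generation cost saved by centrally dispatched storage by the cost saved in equilibrium. On one bus with linear supply, they bound it by $4/3$ for one battery and by $1+1/(n(n+2))$ for $n$ batteries. The two interventions they examine do not help, which leaves competition as the recommended cure. They close with two open problems: to understand battery market power on a transmission network, and to separate strategic withholding from prudent operation when the demand distribution is unknown. Jiang, Nie, and Skoulakis (2026) have since shown that nonlinear supply can make the single-battery PoA unbounded. We therefore ask:

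> *Can battery market power be controlled on an arbitrary network by a regulator who does not know what the batteries ought to be doing?*

It can. By convexity, the cost of a bad dispatch is at most the extra revenue that a better dispatch would have earned at the prices that actually cleared. The regulator need not compute the better dispatch. It is enough that a trader or an algorithm tries to find it on paper, and that the owner answers for the difference.

### 1.1 Summary of Main Contributions

**Competition on Networks.** No number of competitors bounds the PoA once batteries sit at different buses (Theorem 1). One rarely congested line is enough, and breaking up a monopoly can destroy almost all the value of storage.

**Virtual Divestiture.** If each owner sells a sealed virtual copy of a fraction $\phi$ of its storage, every equilibrium attains a fraction $\phi$ of the centralized savings (Theorem 2). With one owner the worst-case PoA grows only like $\ln(1/\phi)$, and we find it exactly (Theorem 3). At half cover it is $1.28$ for arbitrary networks and supply curves, below the $4/3$ known for one bus with linear supply. Both bounds are tight, even for a fully informed regulator who assigns forward positions of the same size. The $1/\phi$ bound extends to two-settlement markets and to closed-loop play (Theorems 6 and 7).

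**Withholding versus Prudence.** We construct an audit that uses only public data. It leaves price takers alone with high probability and bounds the welfare loss on every sample path (Theorem 4). Its long-run PoA is one for every demand distribution (Corollary 1). Lower bounds show that its loss is essentially the least possible (Theorem 5).

### 1.2 Related Work

**Efficiency of Strategic Storage.** The PoA bounds of Anunrojwong et al. (2024) and Jiang et al. (2026) concern a single bus. On networks, Huang et al. (2021) find that losses shrink as competition grows. Theorem 1 shows that this convergence is not uniform across markets. Its mechanism is Cournot's classical problem of complementary monopolies. Davoudi et al. (2026) study a monopolist that manipulates congestion patterns, and they propose restrictions on its schedules.

**Mitigation and Contracts.** Paying a firm the surplus it creates restores efficiency, but it hands that whole surplus to the firm (Loeb and Magat 1979; for storage, Contreras-Ocaña et al. 2017). The storage bid bounds of Qi and Xu (2025) rely on the operator's model of uncertainty. It is well known that forward positions weaken market power (Allaz and Vila 1993), and virtual divestiture is an established remedy for generators (Willems 2006, Ausubel and Cramton 2010). Financial replicas of storage have been proposed for other purposes, including hedging (Muñoz-Álvarez and Bitar 2017, Soumoy et al. 2025). Our contribution is a sealed version for storage under uncertainty, together with its exact worst-case efficiency. The upper bounds are deviation arguments in the style of Roughgarden (2015). The single-owner lower bound uses an equal-revenue curve, as do Jiang et al. (2026).

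**Auditing Conduct.** Yinjun-Wang and Udell (2026) show that competitive battery bids can resemble withholding. Hartline et al. (2024) audit pricing algorithms through their regret, and Gauthier et al. (2026) test equilibrium conditions by betting. Those tests ask whether a firm is best responding, which a monopolist is. Ours asks whether it is taking prices as given. The betting supermartingale goes back to Ville (1939). Our default dispatch is the weighted average used in online learning by van Erven and Koolen (2016), and the role of exp-concavity in logarithmic regret is standard (Hazan et al. 2007). What we add is the joint guarantee for prudent owners and for welfare, and the lower bounds.

## 2. Model

**Demand Process.** A day has $T$ periods. The public state $\omega_t$ is revealed at the start of period $t$. It includes net demands, outages, and any public signals. The law of $\omega=(\omega_1,\dots,\omega_T)$ is arbitrary.

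**Battery Participation.** There are finitely many buses and owners. A schedule for owner $b$ lists a net discharge for each bus and period. It must lie in a compact convex set $K_b$ containing $0$, which encodes the locations, power limits, energy limits, and daily balance of the owner's batteries. A *policy* is a measurable map $\omega\mapsto z_b(\omega)\in K_b$ whose period-$t$ component depends only on $\omega_{1:t}$. We write $Z=\sum_b z_b$, and $\langle\cdot,\cdot\rangle$ denotes the sum of products over buses and periods.

**Price Formation Process.** In each period, the operator chooses generator outputs $g_t$ to minimize a convex cost, subject to convex constraints on $(g_t,Z_t)$. Both may depend on $\omega_{1:t}$. This covers DC power flow on any network, with line and generator limits. Let $c_\omega(g)$ be the day's generation cost and $C_\omega(Z)$ its minimum, which we assume is attained. Then $C_\omega$ is convex. Nodal prices are marginal costs: $\lambda$ is a fixed measurable selection from $-\partial C_\omega(Z)$, made period by period. We assume that prices are uniformly bounded.

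**Generation Cost and Equilibrium.** Storage saves $W_\omega(z)=C_\omega(0)-C_\omega(Z)$. If $\lambda$ is the price at $z$, then for every profile $z'$,

$$W_\omega(z')\le W_\omega(z)+\langle\lambda,Z'-Z\rangle. \tag{1}$$

Let $W(z)=\mathbb E[W_\omega(z)]$, and let $W^*$ be its supremum over policy profiles. Without mitigation, owners choose policies simultaneously and owner $b$ earns $\mathbb E\langle\lambda,z_b\rangle$. An *equilibrium* is a Nash equilibrium, possibly mixed, and $W$ denotes its expected savings. When $W^*>0$, the PoA is the supremum of $W^*/W$ over equilibria.

### 2.1 Discussion of Model Assumptions

Generators bid their costs, as in the baseline model of Anunrojwong et al. (2024). The regulator knows the sets $K_b$, which are physical ratings, and observes states, prices, and metered dispatch. It does not know the law of $\omega$. We use one settlement until Section 6.1. We do not model investment, risk aversion, or nonconvex start-up costs.

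## 3. Competition on a Network

**Theorem 1 (Competition Fails).** *For every $n\ge1$ and $\varepsilon\in(0,1)$, there is a two-bus market with the same linear supply curve at both buses, $n$ identical batteries at each bus, and one line that is congested with probability $\varepsilon$, such that:*

*(i) a single firm owning all the batteries attains $W^*$;*

*(ii) if each battery has its own owner, then $\mathrm{PoA}\ge 3/(8n\varepsilon)$.*

The proof is in Appendix A. To prepare for congestion, the importing bus should fill its batteries while the exporting bus empties its own. Made together, these moves cancel and barely change prices. Made alone, either one moves the common price against the battery that makes it. A monopolist coordinates the two sides, whereas separate owners each hold back.

## 4. Virtual Divestiture

Fix a cover $\phi\in(0,1]$. Each owner $b$ must sell the following contract to a *holder*, a trader with no physical position. The holder nominates a policy $y_b$ with values in $K_b$. Nominations are lodged with the operator period by period, stay sealed until the day ends, and play no part in market clearing. The owner then pays the holder $\phi\langle\lambda,y_b\rangle$. The two payoffs are

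$$\mathbb E\langle\lambda,\,z_b-\phi y_b\rangle\qquad\text{and}\qquad \phi\,\mathbb E\langle\lambda,y_b\rangle .$$

The contract is sold beforehand. If risk-neutral traders compete for it, its price equals its expected payout. The owner's expected income is then its ordinary market revenue, and no outside money is needed.

**Theorem 2 (Virtual Divestiture).** *In every market, every equilibrium with cover $\phi$ satisfies*

$$W\ge\phi\,W^* .$$

*In particular, every equilibrium is efficient when $\phi=1$. The worst-case PoA is exactly $1/\phi$, already with two owners and linear supply curves. It remains at least $1/\phi$ if the holders are replaced by a fully informed regulator who assigns each owner a forward position in $\phi K_b$.*

*Proof.* Fix an equilibrium, and let

$$R=\mathbb E\langle\lambda,Z\rangle,\qquad S=\sum_b\mathbb E\langle\lambda,y_b\rangle .$$

Let $\bar y_b=\mathbb E[y_b\mid\omega]$ be the average of the nomination over the holder's randomization. By convexity, $\bar y_b$ and $\phi\bar y_b$ are feasible policies. Given $\omega$, prices are independent of the holder's randomization. Owner $b$ therefore earns exactly zero by deviating to $\phi\bar y_b$. Summing over owners gives

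$$R\ge\phi S. \tag{2}$$

Let $z^\circ$ be any policy profile. Holder $b$ could nominate $z_b^\circ$ without changing prices, so

$$\mathbb E\langle\lambda,Z^\circ\rangle\le S. \tag{3}$$

Taking $z'=0$ in (1) gives $R\le W$. Taking $z'=z^\circ$ and using (2) and (3) gives

$$W(z^\circ)\le W+S-R\le W+\Big(\frac1\phi-1\Big)R\le \frac W\phi .$$

Tightness is proved in Appendix A. ∎

Equilibria exist if $\omega$ takes finitely many values and prices are continuous in $Z$, by the theorem of Glicksberg (1952) for games with compact strategy sets and continuous payoffs. If also $\phi=1$, any centralized optimum $z^*$ with $y=z^*$ is a pure equilibrium. The holders' optimality is the planner's first-order condition. By (1), an owner who deviates earns at most the change in $W$, which is nonpositive.

The seal matters. Suppose that one owner shifts $x\in[0,1]$ units across a price spread of $1-x$, with $\phi=1$. If it sees the nomination $y$ first, it chooses $x=(1+y)/2$. The holder now has price impact and chooses $y=1/2$, so $x=3/4$ instead of $1$.

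### 4.1 The Case of a Single Owner

With one owner there is no coordination failure, and a small cover goes much further. Let $\rho(\phi)\ge1$ be the solution of

$$(\rho-1)e^{\rho}=\frac{1-\phi}{\phi}.$$

**Theorem 3 (Single Owner).** *With one owner, whose batteries may be at any buses, the worst-case PoA under cover $\phi$ is exactly $\rho(\phi)$. No assignment of forward positions in $\phi K_1$ has a better worst case.*

*Proof.* Keep the notation above, write $\rho=\rho(\phi)$, and let $U=R-\phi S\ge0$ be the owner's equilibrium payoff. For a policy $z^\circ$ and $s\in[0,1]$, define

$$v=z^\circ-\phi\bar y,\qquad x_s=\phi\bar y+sv,\qquad f(s)=W(x_s).$$

Each $x_s$ is feasible. By (1), $f$ is concave and Lipschitz, and $f'(s)=\mathbb E\langle\lambda(x_s),v\rangle$ for almost every $s$. The deviation $x_s$ earns the owner $s\,\mathbb E\langle\lambda(x_s),v\rangle$. Hence $f'(s)\le U/s$ almost everywhere, and

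$$W(z^\circ)\le f(s)+U\ln(1/s).$$

Next apply (1) at the equilibrium dispatch with $z'=x_s$, and use (3):

$$f(s)\le W+\big((1-s)\phi+s\big)S-R=W-U+s(1-\phi)S .$$

Choose $s=e^{-\rho}$, so that $s(1-\phi)=(\rho-1)\phi$. The two inequalities give

$$W(z^\circ)\le W+(\rho-1)(U+\phi S)=W+(\rho-1)R\le\rho W .$$

Tightness is proved in Appendix A. ∎

| Cover $\phi$ | 0 | 0.01 | 0.1 | 0.25 | 0.5 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|
| Several owners | ∞ | 100 | 10 | 4 | 2 | 1.11 | 1 |
| One owner | ∞ | 3.63 | 2.10 | 1.60 | 1.28 | 1.04 | 1 |

*Table 1. Worst-case PoA over all networks, convex costs, and demand distributions.*

## 5. Auditing under an Unknown Demand Distribution

Virtual divestiture relies on traders who know the demand distribution and do not collude with owners. We now drop both requirements.

The market runs on days $k=1,2,\dots$, with savings functions $W_k$ and prices $\lambda_k$. States may be dependent and nonstationary. Owners may have private forecasts and may follow any strategies. Let $\mathcal F_{k-1}$ be the public history before day $k$.

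We call owner $b$ *prudent* on day $k$ if

$$\mathbb E\big[\langle\lambda_k,\,y-z_{b,k}\rangle\mid\mathcal F_{k-1}\big]\le0 \tag{4}$$

for every policy $y$ selected using $\mathcal F_{k-1}$. An owner that maximizes expected revenue while taking prices as given is prudent. This is so however much charge it reserves for spikes, and whatever private forecasts it uses.

### 5.1 The Audit

The regulator keeps a finite or countable list of *benchmarks* $j$, with weights $w_j>0$ summing to at most one. Before day $k$, benchmark $j$ uses $\mathcal F_{k-1}$ to propose a policy $y^j_{b,k}$ for each owner. A benchmark can be a fixed rule or a learning algorithm. The loss against it after $N$ days is

$$L_N(j)=\sum_{k\le N}\big[W_k(y^j_k)-W_k(z_k)\big].$$

Let $\Gamma_b>0$ bound $|\langle\lambda,y-z\rangle|$ over all prices and all $y,z\in K_b$. Fix $\delta\in(0,1/2]$.

Each owner is audited separately, by a set of notional bets. Bet $a$ has a benchmark $y^a$, a stake $\eta_a>0$, and an initial wealth $M_{a,0}>0$, with $\sum_aM_{a,0}\le1$. The audit has two rules.

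1. After day $k$, set $M_{a,k}=M_{a,k-1}\big(1+\eta_a\langle\lambda_k,\,y^a_{b,k}-z_{b,k}\rangle\big)$.
2. On the first day that $\sum_aM_{a,k}\ge1/\delta$, *flag* the owner and undo that day's update. On all later days the owner must follow the *default dispatch*

$$z_{b,k}=\frac{\sum_a\eta_aM_{a,k-1}\,y^a_{b,k}}{\sum_a\eta_aM_{a,k-1}} . \tag{5}$$

The default is a feasible policy, because its weights are fixed before the day starts. All energy is settled at nodal prices, and no other money changes hands.

The *general audit* has one bet for each $j$ and each integer $i\ge1$, with stake $2^{-i}/\Gamma_b$ and initial wealth $2^{-i}w_j$. Now suppose that there is one owner and that savings are *$\eta$-exp-concave*, meaning that $e^{\eta W_\omega}$ is concave on $K_1$ for every $\omega$. The *curved audit* for this case has one bet for each $j$, with stake $\eta$ and initial wealth $w_j$.

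**Theorem 4 (Audit Guarantees).**

*(i) Under either audit, an owner that stays prudent is ever flagged with probability at most $\delta$, whatever the other owners do. An owner that voluntarily follows (5) is never flagged.*

*(ii) Under the general audit, for every behavior, every sample path, and all $j$ and $N$,*

$$L_N(j)\le4\Big(\sum_b\Gamma_b\Big)\sqrt{N\ln\frac{2N}{\delta w_j}} .$$

*(iii) Under the curved audit, for every behavior, every sample path, and all $j$ and $N$,*

$$L_N(j)\le\frac1\eta\ln\frac1{\delta w_j}+\Gamma_1 .$$

The proof is in Appendix B. In part (iii), each dollar of lost savings adds at least $\eta$ to the log wealth of a bet. An owner cannot cause a loss without producing evidence against itself, so the bound does not grow with time. The curvature required for this comes from the generators and survives any network.

**Proposition 1 (Curvature).** *Suppose that, for each $\omega$, $e^{-\eta c_\omega}$ is concave on a convex set containing all optimal generator schedules. Then savings are $\eta$-exp-concave, whatever the topology and line limits.*

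For example, if generator $i$ has marginal cost $\beta_ig_i$ with $\beta_i>0$, one can take $1/\eta$ to be twice the largest daily generation cost.

A single list of benchmarks suffices for all distributions.

**Corollary 1 (Universal Efficiency).** *Suppose that states lie in a Euclidean space, days are i.i.d., and each $K_b$ is a polytope. There is a list of benchmarks, independent of the costs and of the law of $\omega$, such that under the general audit and any behavior of the owners,*

$$\liminf_{N\to\infty}\frac1N\sum_{k\le N}W_k(z_k)\ge W^*\quad\text{almost surely.}$$

### 5.2 Limits of Any Audit

Consider any rule, possibly randomized, that observes the public history and knows everything about the market except the law of the states. It leaves owners free until the end of some day $\tau\le\infty$, when it first intervenes against one or more of them. Call the rule *$\delta$-sound* if, under every law and any behavior of the others, an owner that is prudent through day $\tau$ is a target of this intervention with probability at most $\delta$. Both of our audits are $\delta$-sound.

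**Theorem 5 (Lower Bounds).** *Let $\delta\le1/32$.*

*(i) For every $m\ge1$ and $\theta\in(0,1)$, there is a one-owner market with linear supply, $1/\eta=(1+\theta)^2$, $\Gamma_1\le4\theta$, and $m$ benchmarks, with the following property. For every $\delta$-sound rule, there are an i.i.d. law and an owner behavior such that some benchmark $j$ is the centralized optimum and, with probability at least $1/2$,*

$$L_N(j)\ge(1-\theta^2)\ln\frac{m}{16\delta}\quad\text{on some day }N\le\tau .$$

*(ii) For every $N$, there is a two-bus, two-owner market with linear supply, in which $\eta$ and the $\Gamma_b$ are absolute constants, with the following property. For every $\delta$-sound rule, there are an i.i.d. law and owner behaviors under which the expected $N$-day loss against the centralized optimum is at least $\sqrt N/7$.*

As $\theta\to0$, part (i) matches Theorem 4(iii) with $w_j=1/m$, up to the additive term $\eta^{-1}\ln16$. Part (ii) matches Theorem 4(ii) up to a factor of order $\sqrt{\ln N}$.

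The market in part (ii) satisfies Proposition 1, so auditing both owners as one fleet would keep the loss bounded. It takes little time to learn that somebody is withholding. It takes much longer to learn who.

## 6. Extensions

We extend virtual divestiture in three directions, one at a time. Proofs are in Appendix C.

### 6.1 Two-Settlement Markets

In the model of Anunrojwong et al. (2024), net demand is $D_t$ with mean $\mu_t$. A fraction $k_f\in(0,1)$ of generators is fast, and $k_s=1-k_f$. Owner $b$ chooses a deterministic day-ahead schedule $x_b$ with $\sum_tx_{b,t}=0$. It also chooses a physical dispatch $q_b$ from a convex set of policies containing $0$.

Let $X$ and $Q$ be the totals. For a continuous increasing inverse supply curve $G^{-1}$, prices are

$$\lambda^{DA}_t=G^{-1}(\mu_t-X_t),\qquad \lambda^{RT}_t=G^{-1}\Big(\frac{D_t-Q_t-k_s(\mu_t-X_t)}{k_f}\Big).$$

The period cost is $k_s$ times the integral of $G^{-1}$ up to the first argument, plus $k_f$ times its integral up to the second. Owner $b$ earns $\langle\sigma,x_b\rangle+\langle\lambda^{RT},q_b\rangle$, where $\sigma=\lambda^{DA}-\lambda^{RT}$. We assume that all expectations are finite.

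The day-ahead price is not a marginal cost here, so Theorem 2 does not apply directly. We cover the financial leg in full. The holder nominates $(x_b',q_b')$ from the owner's feasible sets and receives $\langle\sigma,x'_b\rangle+\phi\langle\lambda^{RT},q'_b\rangle$.

**Theorem 6 (Two Settlements).** *Every pure equilibrium satisfies $W\ge\phi W^*$. If $G^{-1}$ is linear and $\phi=1$, every centralized optimum is an equilibrium outcome.*

Full cover thus removes the whole cost of the three distortions identified in that model.

### 6.2 Closed-Loop Strategies and Price Bids

**Theorem 7 (Closed-Loop Play).** *Let owners and holders condition on the public history within the day, including past prices and dispatch, and let owners submit price-quantity bids. Suppose that prices satisfy (1), that owners may self-schedule, and that nominations stay sealed. Then every Nash equilibrium satisfies $W\ge\phi W^*$.*

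### 6.3 Private Forecasts

Owners may know more than holders. Let $W^*_{\rm pub}$ be the centralized savings under the holders' information. Let $W^*_{\rm priv}$ be the savings under the owner's finer information.

**Theorem 8 (Private Forecasts).** *Every equilibrium satisfies $W\ge\phi W^*_{\rm pub}$. Suppose further that there is one owner, $\phi=1$, and $\lambda=\lambda^0_\omega-H_\omega z$ with $H_\omega$ symmetric positive semidefinite. Then every pure equilibrium satisfies*

$$W\ge W^*_{\rm pub}+\tfrac23\big(W^*_{\rm priv}-W^*_{\rm pub}\big).$$

In this case the contract secures everything that a planner with the holder's information could achieve, and at least two thirds of the value of the owner's private forecasts.

## 7. Conclusion

On a network, competition gives no uniform protection against battery market power. Protection can instead come from comparing each battery with a virtual copy that trades at the same prices without moving them. When an informed trader runs the copy, full cover makes every equilibrium efficient, and we have found the exact worst case of partial cover. When the regulator's benchmarks run it, the comparison separates withholding from prudence at essentially the smallest possible loss.

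Two questions remain. Our guarantees take installed capacity as given, and an owner may still withhold by building less. In addition, outside the affine case of Theorem 8, we guarantee only the value of information that someone other than the owner also has.

## Appendix A. Proofs for Sections 3 and 4

### A.1 The Two-Bus Market

Fix $n\ge1$, $\varepsilon\in(0,1)$, and $M\ge2$, and let $D=M+2$. Each of two buses has a generator with cost $g^2/2$. The line between them has capacity $1$, and there are two periods. Demands are $(D,D)$ in period 1. In period 2 they are $(D,D)$ with probability $1-\varepsilon$, and $(D+M+1,\,D-M-1)$ with probability $\varepsilon$.

Each bus has $n$ batteries. A battery charges $x\in[-1/n,1/n]$ in period 1 and discharges $x$ in period 2. No information arrives before $x$ is chosen, so a policy is a number. Let $X_1,X_2\in[-1,1]$ be the totals at the two buses.

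When demands are equal, the flow that equalizes generation has size $|X_1-X_2|/2\le1$. Both prices are then $D+(X_1+X_2)/2$ in period 1 and $D-(X_1+X_2)/2$ in period 2. In the rare state the line is congested, and the outputs and prices are $D+M-X_1$ and $D-M-X_2$.

Write $a_b=x_b$ at bus 1 and $a_b=-x_b$ at bus 2. Let $A=X_1$, $B=-X_2$, and $\gamma=1-\varepsilon/2$. Summing costs gives

$$W=\varepsilon\Big(M(A+B)-\frac{A^2+B^2}{2}\Big)-\frac\gamma2(A-B)^2. \tag{6}$$

Hence $W^*=\varepsilon(2M-1)$, attained at $A=B=1$. The expected revenue per unit of $a_b$ at the two buses is

$$P_A=\varepsilon(M-A)-\gamma(A-B),\qquad P_B=\varepsilon(M-B)-\gamma(B-A).$$

**Lemma A.1.** *Let $\phi\in[0,1]$. Suppose that each battery has its own owner, with payoff $(a_b-f_b)P_A$ at bus 1 or $(a_b-f_b)P_B$ at bus 2, where $|f_b|\le\phi/n$. Then every equilibrium satisfies $W\le2\varepsilon M(\phi+n\varepsilon M)$.*

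*Proof.* Each payoff is strictly concave in the owner's action and affine in the other actions, so every equilibrium is pure. By symmetry, assume that $A\ge B$. If $A\le0$, then $W\le0$ by (6). Otherwise $P_A\le\varepsilon M$.

An owner at bus 1 with $a_b>f_b$ is free to lower $a_b$. Its first-order condition therefore gives $(\gamma+\varepsilon)(a_b-f_b)\le P_A$. Since $\gamma+\varepsilon\ge1$, every owner at bus 1 has $a_b\le f_b+\varepsilon M$. Thus $B\le A\le\phi+n\varepsilon M$. By (6), $W\le\varepsilon M(A+B)$, which proves the claim. ∎

*Proof of Theorem 1.* Take $M=2$. A single owner earns

$$AP_A+BP_B=\varepsilon(2A-A^2+2B-B^2)-\gamma(A-B)^2,$$

which is maximized only at $A=B=1$. With separate owners an equilibrium exists, since the payoffs are continuous on compact intervals. Lemma A.1 with $\phi=0$ gives $W\le8n\varepsilon^2$, while $W^*=3\varepsilon$. ∎

*Proof of tightness in Theorem 2.* Take $n=1$. An owner's payoff depends on its nomination, or on its assigned position, only through the mean position $f_b$, and $|f_b|\le\phi$. Lemma A.1 gives

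$$\frac W{W^*}\le\frac{2M(\phi+\varepsilon M)}{2M-1}.$$

Let $\varepsilon\to0$ and then $M\to\infty$. ∎

### A.2 Tightness in Theorem 3

Let $\phi<1$, $\rho=\rho(\phi)$, and $h=(\rho-1)\phi=(1-\phi)e^{-\rho}$. For $\kappa>0$, define on $[0,1]$

$$P(x)=1\ \text{ for }x\le\phi+h,\qquad P(x)=\Big(\frac h{x-\phi}\Big)^{1+\kappa}\ \text{ for }x>\phi+h .$$

Take one bus and two periods, with demands $0$ and $3$. The inverse supply curve is $0$ on $[0,1]$, linear on $[1,2]$, and equal to $P(3-g)$ at $g\in[2,3]$. It is continuous and nondecreasing. A battery that shifts $x\in[0,1]$ units faces the spread $P(x)$.

For any mean position $f\in[0,\phi]$, the payoff $(x-f)P(x)$ is strictly increasing up to $\phi+h$. Beyond that point, its logarithmic derivative is

$$\frac1{x-f}-\frac{1+\kappa}{x-\phi}<0 .$$

The owner therefore always chooses $x=\phi+h$, and $W=\phi+h=\rho\phi$. As $\kappa\to0$,

$$W^*=\int_0^1P(x)\,dx\ \longrightarrow\ \phi+h+h\ln\frac{1-\phi}h=\rho^2\phi .$$

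The ratio $W^*/W$ tends to $\rho$. ∎

## Appendix B. Proofs for Section 5

We use Ville's inequality: a nonnegative supermartingale that starts at or below $1$ ever reaches $r$ with probability at most $1/r$.

### B.1 Proof of Theorem 4

Fix an owner $b$, and write $u_{a,k}=\langle\lambda_k,\,y^a_{b,k}-z_{b,k}\rangle$.

*Wealth stays positive.* In the general audit, $|\eta_au_{a,k}|\le1/2$. In the curved audit, (1) shows that the directional derivative of $W_k$ at $z_k$ toward $y^a_k$ is at most $u_{a,k}$. Concavity of $e^{\eta W_k}$ then gives

$$1+\eta u_{a,k}\ge\exp\big(\eta\,[W_k(y^a_k)-W_k(z_k)]\big)>0. \tag{7}$$

*Part (i).* While the owner is prudent, (4) makes $\sum_aM_{a,k}$ a nonnegative supermartingale up to and including the update that triggers a flag. Ville's inequality gives the bound $\delta$. Stopping at the first intervention against any owner gives $\delta$-soundness.

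Under (5), we have $\sum_a\eta_aM_{a,k-1}u_{a,k}=0$ for every price vector. Total wealth is then constant, so an owner that follows (5) is never flagged.

*A pathwise bound.* Let $k_0$ be the day of the flag, if there is one. Total wealth is below $1/\delta$ before $k_0$. The update on day $k_0$ is undone, and total wealth is constant afterward. Hence, for every bet $a$ and every $N$,

$$\sum_{k\le N,\ k\ne k_0}\ln(1+\eta_au_{a,k})\le\ln\frac1{\delta M_{a,0}} . \tag{8}$$

*Part (iii).* Combine (7) and (8). By (1), the loss on day $k_0$ is at most $\Gamma_1$.

*Part (ii).* Let $\ell=\ln(2N/(\delta w_j))$, so that $\ell>1$. Write $u_k$ for the gain of benchmark $j$ against owner $b$. We claim that $\sum_{k\le N}u_k\le4\Gamma_b\sqrt{N\ell}$.

If $N\le\ell$, this follows from $u_k\le\Gamma_b$. Otherwise choose $i\ge1$ with $\sqrt{N/\ell}<2^i\le2\sqrt{N/\ell}$. Then $2^i\le2N$, so the right side of (8) for the bet $(j,i)$ is at most $\ell$. Since $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$,

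$$\sum_{k\le N,\ k\ne k_0}u_k\le\Gamma_b\big(2^i\ell+2^{-i}N\big)\le3\Gamma_b\sqrt{N\ell}.$$

Day $k_0$ adds at most $\Gamma_b$, which proves the claim. By (1), $L_N(j)$ is at most the sum of these gains over owners. ∎

### B.2 Proofs of Proposition 1 and Corollary 1

*Proof of Proposition 1.* Let $g$ and $g'$ be optimal for the injections $Z$ and $Z'$. For $s\in[0,1]$, the schedule $g_s=(1-s)g+sg'$ is feasible for $Z_s=(1-s)Z+sZ'$. Therefore

$$e^{-\eta C_\omega(Z_s)}\ge e^{-\eta c_\omega(g_s)}\ge(1-s)e^{-\eta C_\omega(Z)}+s\,e^{-\eta C_\omega(Z')}.$$

Multiplying by $e^{\eta C_\omega(0)}$ proves the proposition.

For the example, let $c=\sum_{i,t}\beta_ig_{i,t}^2/2$. Then $\nabla c^\top(\nabla^2c)^{-1}\nabla c=2c$, so $e^{-\eta c}$ is concave on the convex set $\{2\eta c\le1\}$. ∎

*Proof of Corollary 1.* Define a map $r_b$ from arbitrary schedules into $K_b$, one period at a time. It projects the period-$t$ component onto the set of actions that, after those already chosen, can be completed to an element of $K_b$. These sets are nonempty polytopes. They vary continuously with the earlier actions, because the solution set of a feasible linear system is Lipschitz in its right-hand side (Hoffman 1952). So $r_b$ is continuous, nonanticipative, and equal to the identity on $K_b$.

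Let the benchmarks be all profiles $(r_b\circ p_b)_b$ in which each period-$t$ component of $p_b$ is a polynomial in $\omega_{1:t}$ with rational coefficients. This list is countable. By the theorems of Lusin and Weierstrass, under any law, every policy $z_b$ is a limit in probability of such maps $p_b$. It is then also the limit in probability of $r_b\circ p_b$. Savings are uniformly Lipschitz by (1), so $\sup_jW(y^j)=W^*$.

For each $j$, the strong law of large numbers and Theorem 4(ii) give $\liminf_N N^{-1}\sum_{k\le N}W_k(z_k)\ge W(y^j)$ almost surely. Take the supremum over $j$. ∎

### B.3 Proof of Theorem 5

*Part (i).* There are one bus and two periods, and the inverse supply curve is $g/2$. Demands on day $k$ are $3$ and $3+2\xi_k$, where $\xi_k=\pm1$. The battery shifts $x\in[-\theta,\theta]$ from the first period to the second. The spread is $\xi_k-x$, and the savings are $\xi_kx-x^2/2$. This gives the stated values of $\eta$ and $\Gamma_1$.

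Each morning, $m$ independent fair signs $s_{1,k},\dots,s_{m,k}$ are announced. Benchmark $j$ chooses $x=\theta s_{j,k}$. Under the law $\mathbb P_j$, the conditional mean of $\xi_k$ given the signs is $\theta s_{j,k}$, so benchmark $j$ is optimal. Under $\mathbb P_0$, $\xi_k$ is an independent fair sign.

Let the owner stay idle. This is prudent under $\mathbb P_0$, so $\mathbb P_0(\tau<\infty)\le\delta$. The likelihood ratio of $\mathbb P_j$ to $\mathbb P_0$ after $N$ days is

$$\Lambda_{j,N}=\prod_{k\le N}(1+\theta s_{j,k}\xi_k).$$

Let $\bar\Lambda_N$ be its average over $j=1,\dots,m$. Define

$$\nu=\inf\Big\{N:\bar\Lambda_N>\frac1{4\delta}\Big\},\qquad \nu_j=\inf\Big\{N:\Lambda_{j,N}\ge\frac m{16\delta}\Big\}.$$

A change of measure gives

$$\frac1m\sum_{j=1}^m\mathbb P_j(\tau<\nu)=\sum_{N\ge0}\mathbb E_0\big[\bar\Lambda_N\mathbf 1\{\tau=N<\nu\}\big]\le\frac14 .$$

Fix $j$ with $\mathbb P_j(\tau<\nu)\le1/4$. Under $\mathbb P_j$, $\ln\Lambda_{j,N}$ is a random walk with positive drift, so $\nu_j$ is finite.

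Through day $\nu_j$ we have $\Lambda_{j,N}/m\le1/(8\delta)$. The event $\nu\le\nu_j$ therefore requires $m^{-1}\sum_{i\ne j}\Lambda_{i,N}$ to exceed $1/(8\delta)$. This process is a nonnegative $\mathbb P_j$-martingale starting below $1$. By Ville's inequality, $\mathbb P_j(\nu\le\nu_j)\le8\delta\le1/4$. Hence $\nu_j<\nu\le\tau$ with probability at least $1/2$.

It remains to convert likelihood into loss. For $u=\pm\theta$,

$$\ln(1+u)=\alpha u-\alpha'\frac{\theta^2}2,\qquad \alpha=\sum_{i\ge0}\frac{\theta^{2i}}{2i+1},\qquad \alpha'=\sum_{i\ge0}\frac{\theta^{2i}}{i+1}.$$

Since $\alpha\le\alpha'$, we have $\ln(1+u)\le\alpha(u-\theta^2/2)$. While the owner is idle, the daily loss against benchmark $j$ is exactly $u-\theta^2/2$ with $u=\theta s_{j,k}\xi_k$. Also $\alpha\le1/(1-\theta^2)$. On the event above, therefore,

$$L_{\nu_j}(j)\ge\frac{\ln\Lambda_{j,\nu_j}}{\alpha}\ge(1-\theta^2)\ln\frac m{16\delta}.$$

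*Part (ii).* Use the market of Appendix A.1 with $n=1$, $M=2$, and $\varepsilon=1/(10\sqrt N)$. Add an independent shock $\zeta_k=\pm1$ to both period-2 demands. Under the law $\mathbb P_\pm$, this shock has mean $\pm\mu$, where $\mu=2\varepsilon$. Outputs are bounded by an absolute constant, so $\eta$ and the $\Gamma_b$ can be taken to be absolute constants.

The shock adds $\pm\mu(A-B)$ to (6), so $W^*\ge3\varepsilon$ under both laws. Let both owners stay idle. Then $P_A=2\varepsilon\pm\mu$ and $P_B=2\varepsilon\mp\mu$. The owner at bus 2 is thus prudent under $\mathbb P_+$, and the owner at bus 1 is prudent under $\mathbb P_-$.

Over $N$ days, the Kullback–Leibler divergence between the two laws is

$$N\mu\ln\frac{1+\mu}{1-\mu}\le3N\mu^2=\frac3{25}.$$

By Pinsker's inequality, their total variation distance is less than $1/4$. Under $\mathbb P_+$, a first intervention by day $N$ targets bus 2 with probability at most $\delta$. It targets bus 1 with probability at most $\delta+1/4$. Hence $\mathbb P_+(\tau\le N)\le1/2$.

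The event $\{\tau\ge k\}$ is determined before day $k$, and on it the savings on day $k$ are zero. On its complement, the conditional expected savings are at most $W^*$. The expected loss is therefore at least

$$\frac N2\cdot3\varepsilon=\frac{3\sqrt N}{20}\ge\frac{\sqrt N}7 .\qquad∎$$

## Appendix C. Proofs for Section 6

*Proof of Theorem 6.* For each demand path, savings are concave in $(X,Q)$, with gradient $(k_s\sigma,\lambda^{RT})$. Define

$$R_x=\mathbb E\langle\sigma,X\rangle,\qquad R_q=\mathbb E\langle\lambda^{RT},Q\rangle,$$

and let $S_x$ and $S_q$ be the same expressions for the nominations. Holders optimize the two legs separately. They could nominate $0$ or copy $x_b$, so $S_x\ge0$ and $\Delta:=S_x-R_x\ge0$.

An owner earns zero by choosing $(x_b',\phi q_b')$. Summing over owners gives

$$\phi S_q\le R_q-\Delta\le R_q-k_s\Delta .$$

Concavity, applied toward the zero dispatch, gives $W\ge k_sR_x+R_q\ge R_q-k_s\Delta$. Applied toward any feasible profile, together with the holders' optimality, it gives

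$$W^*-W\le k_s\Delta+S_q-R_q\le\Big(\frac1\phi-1\Big)(R_q-k_s\Delta)\le\Big(\frac1\phi-1\Big)W .$$

Now let $G^{-1}$ be linear with slope $\beta$, let $\phi=1$, and let owners and holders all choose a centralized optimum. Since $k_s>0$, the planner's first-order conditions say that both legs of each nomination are optimal.

Suppose that an owner changes its day-ahead position by $d$ and its real-time increment $q_b-x_b$ by $e$. At the old prices, this change has nonpositive expected value. The change in prices contributes

$$-\beta\,\mathbb E\sum_t\Big(d_t^2+d_te_t+\frac{e_t^2}{k_f}\Big)\le0 .$$

So no deviation is profitable. ∎

*Proof of Theorem 7.* Holder $b$'s strategy maps a public history $h$ and a private random seed to an element of $K_b$, nonanticipatively. Let $\bar y_b(h)$ be its average over the seed. Owner $b$ can self-schedule $\phi\bar y_b(h)$ period by period. Nominations are sealed, so the public history and prices are independent of the seed. This deviation therefore earns zero, which gives (2).

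A holder that switches to a policy $z_b^\circ$ changes no public history, which gives (3). The rest of the proof of Theorem 2 is unchanged. ∎

*Proof of Theorem 8.* The proof of Theorem 2 needs only that owners can imitate holders and that holders can nominate $z^\circ$. This proves the first claim.

For the second, write $\|u\|^2=\mathbb E\langle u,H_\omega u\rangle$ and $d=y-z$. The owner's first-order condition is

$$\mathbb E\langle\lambda+H_\omega d,\;z'-z\rangle\le0$$

for every policy $z'$ available to it. Hence

$$W(z')-W=\mathbb E\langle\lambda,z'-z\rangle-\tfrac12\|z'-z\|^2\le\|d\|\,\|z'-z\|-\tfrac12\|z'-z\|^2\le\tfrac12\|d\|^2 .$$

Taking $z'=y$ in the first-order condition gives $\mathbb E\langle\lambda,d\rangle\le-\|d\|^2$. By (1) and the holder's optimality, $W^*_{\rm pub}-W\le\mathbb E\langle\lambda,d\rangle$. Therefore

$$W^*_{\rm priv}-W\le\tfrac12\|d\|^2\le\tfrac12\big(W-W^*_{\rm pub}\big),$$

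which rearranges to the claim. ∎
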